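\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\W}{\mathcal W}
\newcommand{\bb}{\mathbf b}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{The Topological Trace Formula for Irreducible Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological trace formula of Goresky and MacPherson evaluates the intersection number, in weighted cohomology, of a Hecke correspondence with the diagonal in $\Gamma\bs D\times\Gamma\bs D$. We remove the hypothesis that the lattice acting on $D\times D$ be a product. For any reductive group, and any totally real quadratic algebra $K$ over its totally real field of definition, we compute the intersection numbers of the cycles covered by graphs of isometries of $D$. The result holds for the $L^2$ cohomology of every equal rank group with arbitrary coefficients, and for every group when the coefficients are non-resonant. An example shows that some such hypothesis is necessary.

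When $K$ is split the formula is that of Goresky and MacPherson. When $K$ is a field the local terms have the same shape, but they form infinite series indexed by units. For $PGL_2$ over a real quadratic field one obtains the formula of Hirzebruch and Zagier.
\end{abstract}
\maketitle

\section{Introduction.}
\subsection{Geometric overview.}

\subsubsection{Lefschetz numbers as intersection numbers.}
Let $X$ be an arithmetic quotient of a symmetric space $D$. A Hecke correspondence is a cycle of middle dimension in $X\times X$ whose lifts to $D\times D$ are graphs of isometries. Its Lefschetz number is its intersection number with the diagonal. Goresky and MacPherson \cite{GM} computed this number in weighted cohomology, as a sum over fixed points in the reductive Borel--Serre compactification.

The space $X\times X$ is the quotient of $D\times D$ by a product lattice. There are also irreducible lattices for which graphs of isometries descend to cycles of finite volume. The first example is a Hilbert modular surface with its modular curves, whose intersection numbers were found by Hirzebruch and Zagier \cite{HZ}. Others are the Siegel modular varieties inside a Hilbert--Siegel variety, and the base change cycles of any reductive group. We prove that the topological trace formula holds for these lattices too.

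\subsubsection{The difficulty.}
In a product one imposes a growth condition on one factor and the dual condition on the other. The diagonal then has a cohomology class for local reasons, and a fixed point theorem for sheaves applies. For an irreducible lattice the two factors cannot be separated. The direction in which they go to infinity at different speeds is wound into a circle by a unit. The cycles have exactly the critical growth, their classes exist only for global reasons, and the boundary contribution is no longer local.

\subsubsection{The method.}
We twist one cycle along these circles by a parameter $T$. For generic $T$ the two cycles no longer meet at infinity, so they have an ordinary intersection number $J(T)$, which can be computed by counting fixed points. A full turn acts on the cohomology of the boundary nilmanifolds through a unit. Applying a polynomial in the full turns therefore removes all of the boundary of the cycle, except for the part on which the units act trivially. We show that this last part can be filled in without meeting the other cycle. It follows that the intersection number is the constant term of $J(T)$.

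\subsection{Graph cycles.}\label{ss-cycles}

\subsubsection{The groups.}
Let $k$ be a totally real number field. Let $K$ be either $k\times k$ or a totally real quadratic extension of $k$, with involution $x\mapsto x'$. Put $k_\R=k\otimes\R$ and fix an isomorphism of $k_\R$-algebras $K\otimes\R\cong k_\R\times k_\R$. When we speak of real points, we write $x$ for the first component of an element $x$, so that $x'$ is the second.

Let $\mathbf G$ be a connected reductive group over $k$ and put $G=\mathbf G(k_\R)$. Let $D$ be the symmetric space of the adjoint group of $G$, and let $n=\dim D$. Put $\mathbf H=\Res_{K/\Q}\mathbf G^{\rm der}$. An arithmetic subgroup $\Gamma\subset\mathbf H(\Q)$ acts on $D\times D$ by $\gamma(x,y)=(\gamma x,\gamma'y)$. Set
\[Y=\Gamma\bs(D\times D),\]
and let $\overline Y$ be its reductive Borel--Serre compactification. We assume that $\Gamma$ is neat and lies in the identity component of $\mathbf H(\R)$. This assumption is removed in \S\ref{ss-covers}.

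Let $E$ be an irreducible complex algebraic representation of $G$, with highest weight $\lambda$. Let $\EE$ be the local system on $Y$ given by $\mathrm{End}(E)$ with the action $\gamma\cdot A=\gamma'A\gamma^{-1}$. We identify its dual $\EE^*$ with $\mathrm{End}(E)$ by the trace form.

\subsubsection{The cycles.}
Let $b\in\mathbf G(K)$ be such that $b'b$ is central. The fixed points of the involution $\sigma_b(g)=b^{-1}g'b$ form a $k$-form $\mathbf G_b$ of $\mathbf G^{\rm der}$. This group acts on the graph
\[D_b=\{(x,bx)\}\subset D\times D,\]
which we identify with $D$ by the first projection. The group $\Gamma$ permutes these elements by $b\mapsto\gamma'b\gamma^{-1}$, and the stabilizer $\Gamma_b$ is arithmetic in $\mathbf G_b$. A finite union $B$ of orbits defines a \emph{graph cycle}
\[Z=\coprod_{b\in\Gamma\bs B}\Gamma_b\bs D_b\longrightarrow Y .\]

Fix two graph cycles $Z_1,Z_2$, given by $B_1,B_2$, and an orientation of $D$. We give $Z_1$ the flat section $b$ of $\EE$, and we orient its normal bundle by $(v,w)\mapsto v-b^{-1}w$. We give $Z_2$ the flat section $b^{-1}$ of $\EE^*$ and the orientation of $D$. Then a point of $D_{b_1}\cap D_{b_2}$ is a fixed point of $b_1^{-1}b_2$. It is counted with its fixed point index, multiplied by $\Tr(b_2^{-1}b_1;E)$.

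\subsubsection{Roots and weight profiles.}
Let $\widetilde\Delta$ be the set of simple rational roots of $\mathbf H$, and let $t_\beta$ ($\beta\in\widetilde\Delta$) be the fundamental coweights. The involution of $K$ acts on $\widetilde\Delta$. Let $\Delta$ be the set of orbits. An orbit is \emph{inert} if it has one element. Otherwise it is \emph{split}, and we write it $\alpha=\{\alpha^+,\alpha^-\}$. If $K=k\times k$ then every orbit is split, and we take $\alpha^+$ in the second factor.

For $\alpha\in\Delta$ put $t_\alpha=\sum_{\beta\in\alpha}t_\beta$. These vectors form a basis of a space $\fa$, with the inner product given by the Killing form. We regard $\Delta$ as the dual basis. For $I\subset\Delta$ let $\fa_I$ be the span of the $t_\alpha$ with $\alpha\in I$, and let $\fa_I^+$ be the open cone that they generate. Put $\fa^+=\fa_\Delta^+$.

We normalize weights so that the middle weight is $0$ (\S\ref{ss-special}). The boundary of a graph cycle has total weight $0$ on each orbit. Accordingly, a \emph{profile} is a family of real numbers $\nu=(\nu_\alpha)_{\alpha\in\Delta}$ with $\nu_\alpha=0$ for inert $\alpha$. It defines the weighted cohomology $W^\nu H^*(\overline Y,\EE)$, in which the weights are required to be
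\begin{equation}\label{eq-profile}
>0\text{ at inert }\alpha,\qquad >\nu_\alpha\text{ at }\alpha^+,\qquad \ge-\nu_\alpha\text{ at }\alpha^-.
\end{equation}

Let $\rho$ be half the sum of the positive roots of $G$. We call $E$ \emph{non-resonant} if $\langle w(\lambda+\rho),t_\alpha\rangle\ne0$ for every inert $\alpha$ and every $w$ in the complex Weyl group of $G$. We shall consider two cases:
\begin{itemize}
\item[(a)] $E$ is non-resonant, and $\mathbf G$ and $\nu$ are arbitrary;
\item[(b)] $G$ has a Cartan subgroup that is compact modulo the center, $\nu=0$, and $E$ is arbitrary.
\end{itemize}
In both cases $Z_1$ has a canonical class in $W^\nu H^n(\overline Y,\EE)$, and this class can be integrated over $Z_2$ (\S\ref{ss-class}). We denote the result by $Z_1\cdot Z_2$. In case (b) the weighted cohomology is the $L^2$ cohomology of $Y$, by Lemma \ref{lem-vanish} and \cite[Cor.~B]{N}. If $D$ is Hermitian it is also the intersection cohomology of the Baily--Borel compactification \cite[Thm.~23.2]{GHM}.

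\subsection{The local terms.}\label{ss-terms}
Let $\mathbf P$ be a parabolic $K$-subgroup of $\mathbf G$, possibly $\mathbf G$ itself. Its group of real points is $P\times P'$. Let $N$ and $L$ be the unipotent radical and the Levi quotient of $P$, and let $\fn$ be the Lie algebra of $N$. Let $\Gamma_P$ and $\Gamma_N$ be the intersections of $\Gamma$ with $P\times P'$ and $N\times N'$, and put $\Gamma_L=\Gamma_P/\Gamma_N$.

We say that $\mathbf P$ is \emph{$b$-rational} if $\sigma_b(\mathbf P)=\mathbf P$. It then defines a rational parabolic subgroup of $\mathbf G_b$. Its simple roots form a subset $\Delta_P\subset\Delta$, and its split component is $\fa_P=\fa_{\Delta_P}$. We have $N\bs D=D_P\times\fa_P$, where $D_P$ is the reductive Borel--Serre boundary component.

Let $\overline B_{i,P}$ be the set of $\Gamma_N$-orbits of those $b\in B_i$ for which $\mathbf P$ is $b$-rational. A pair $\bb=(\bar b_1,\bar b_2)\in\overline B_{1,P}\times\overline B_{2,P}$ has a \emph{characteristic element} $e\in L$, the image of $b_1^{-1}b_2\in P$. It acts on $D_P\times\fa_P$ by $(y,h)\mapsto(ey,h-h_e)$, for some $h_e\in\fa_P$. Let $\Sigma_P$ be the set of $\Gamma_L$-orbits of pairs for which the fixed point set $D_P^e$ is not empty. Let $\Gamma_\bb\subset\Gamma_L$ be the stabilizer of $\bb$, and put
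\begin{gather*}
F(\bb)=\Gamma_\bb\bs D_P^e,\qquad \Delta_P^+(e)=\{\alpha\in\Delta_P\mid\alpha(h_e)>0\},\\
r(\bb)=\frac{\vol((\Gamma_N\cap\Gamma_{b_1})\bs N)\ \vol((\Gamma_N\cap\Gamma_{b_2})\bs N)}{\vol(\Gamma_N\bs(N\times N'))}.
\end{gather*}
Here $N$ carries any Haar measure, which is transported to $N'$ by $b_1$. The space $D_P^e$ is contractible and $\Gamma_\bb$ is a torsion-free arithmetic group. So $F(\bb)$ has finite homotopy type \cite{BS}, and its Euler characteristic with compact supports is
\begin{equation}\label{eq-chi}
\chi_c(F(\bb))=(-1)^{\dim D_P^e}\chi(\Gamma_\bb).
\end{equation}

By Kostant's theorem, $H^*(\fn,E)$ is the sum of the irreducible $L$-modules $V_w$ with highest weights $w(\lambda+\rho)-\rho$. Here $w$ runs over the minimal coset representatives $W_P^1$, and $V_w$ lies in degree $\ell(w)$. Put
\[I_\nu(w)=\{\alpha\in\Delta_P\mid\langle w(\lambda+\rho),t_\alpha\rangle\le\nu_\alpha\}.\]
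Finally put $T_0=\sum_{\alpha\in\Delta}t_\alpha$, and $\|h\|=\max_{\alpha\in\Delta_P}|(t_\alpha,h)|/(t_\alpha,T_0)$ for $h\in\fa_P$.

\begin{thm}\label{thm-main}
In each of the cases {\rm(a)} and {\rm(b)},
\[
Z_1\cdot Z_2=\lim_{c\to\infty}\sum_{\{\mathbf P\}}\sum_{\substack{\bb\in\Sigma_P\\ \|h_e\|\le c}}r(\bb)\,\chi_c(F(\bb))\,(-1)^{|\Delta_P^+(e)|}\!\!\sum_{\substack{w\in W_P^1\\ I_\nu(w)=\Delta_P^+(e)}}\!\!(-1)^{\ell(w)}\Tr(e^{-1};V_w).
\]
The first sum is over the $\Gamma$-conjugacy classes of parabolic $K$-subgroups. For each $c$ only finitely many terms are nonzero. In case {\rm(a)} the series converges absolutely.
\end{thm}

If $K=k\times k$ then condition (a) is empty and the series is finite. The theorem is then the main theorem of \cite{GM}, for all groups, coefficients and profiles (\S\ref{ss-split}). We do not reprove that case. The new content is the case in which $K$ is a field. There, case (b) is needed already for $\mathbf G=Sp_6$ with trivial coefficients, which are resonant because $3-2-1=0$.

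If neither (a) nor (b) holds, the series can diverge (\S\ref{ss-diverge}). We do not treat graphs of outer automorphisms, and we do not carry out an adelic regrouping of the terms like that of \cite{GKM}.

\subsection{Related literature.}
For product lattices, the $L^2$ formula is due to Arthur \cite{A2}, and its agreement with \cite{GM} is shown in \cite{GKM}. Ordinary cohomology is treated by Franke \cite{F} and, with an outer twist, by Weselmann \cite{We}.

For irreducible lattices, the earlier results with boundary terms that we know of concern $GL_2$. After \cite{HZ}, Tong \cite{T} allowed coefficients, and Getz and Goresky \cite{GG} studied the classes of such cycles in the intersection homology of Hilbert modular varieties. Funke and Millson \cite{FM} identified the boundary term of \cite{HZ} with a linking number in a solvmanifold, by capping off the cycles. Section \ref{sec-class} may be regarded as a version of their construction for corners of any codimension. Rohlfs and Schwermer \cite{RS} expressed compact intersections of special cycles in terms of Euler numbers. For the analytic theory of Galois periods see \cite{LR,Ma}.

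We borrow several ideas. Displacing a cycle along the tiles of Saper \cite{S1} comes from \cite{GM}. The use of central elements of Levi factors to separate weights goes back to Looijenga \cite{Lo} and to \cite{GHM}. The function in (\ref{eq-Arthur}) is Arthur's \cite[\S2]{A1}. Taking the constant term in a truncation parameter is the usual way to regularize periods \cite{LR}.

\section{Notation and Preliminaries}

\subsection{Strata.}
Parabolic $K$-subgroups $\mathbf P$ of $\mathbf G$ correspond to rational parabolic subgroups of $\mathbf H$. The \emph{type} of $\mathbf P$ is the set of $\beta\in\widetilde\Delta$ that occur in its radical. We use a tilde for objects attached to $\mathbf H$. Thus $\widetilde N=N\times N'$, and there are horospherical coordinates
\[D\times D=\widetilde N\times\widetilde\fa_P\times\widetilde D_P.\]
The stratum of $\overline Y$ attached to $\mathbf P$ is $Y_P=\Gamma_L\bs\widetilde D_P$. Its closure $\overline Y_P$ is its reductive Borel--Serre compactification.

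The Lie algebra of the real split center of $L$ acts on $D$ by the geodesic action \cite{BS}, which we write $x\mapsto x\cdot h$. This action commutes with $P$ and is compatible with passage to smaller parabolic subgroups. The geodesic action of $P\times P'$ extends continuously to a neighborhood of the closure of $\widetilde D_P$, and it preserves the strata.

\subsection{Weighted complexes.}\label{ss-special}
We recall some facts from \cite[\S\S12--14, 20]{GHM}; see also \cite[\S1]{N}. They hold for any reductive group in place of $\mathbf H$. Let $V$ be a representation of $\mathbf H$. A form $\omega$ on $Y$ with values in $V$ is \emph{special} if, near each point of each stratum $Y_P$, it is $\widetilde N$-invariant and is pulled back from $\widetilde N\times\widetilde D_P$. It then has a \emph{boundary value} $\omega_P$. This is a $\Gamma_L$-equivariant special form on $\widetilde D_P$ with values in the Koszul complex $C^\bullet(\widetilde\fn,V)$.

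For $\beta$ in the type of $\mathbf P$, the \emph{weight at $\beta$} of an eigenvector of $t_\beta$ in this complex is its eigenvalue plus $\rho_{\mathbf H}(t_\beta)$. Choose for each $\beta$ an inequality, weight $>c_\beta$ or weight $\ge c_\beta$, and impose it on all boundary values. The result is a \emph{weighted complex}. It is a constructible complex of fine sheaves on $\overline Y$, and special functions admit partitions of unity. Under wedge product and integration, its Verdier dual is the weighted complex for $V^*$ obtained by exchanging $>c_\beta$ with $\ge-c_\beta$ and $\ge c_\beta$ with $>-c_\beta$. A weighted complex is \emph{middle} if all $c_\beta$ are $0$.

Let $C_P^0\subset C^\bullet(\widetilde\fn,V)$ be the part that has weight $0$ at every root in the type of $\mathbf P$. As a complex of modules over the Levi quotient, it is the sum of its cohomology and a contractible complex. For forms on $Y_P$ with values in $C_P^0$, the weights at the remaining roots are the same whether they are computed in $\mathbf H$ or in the Levi quotient. Any such special form is a boundary value: pull it back to a small neighborhood of $\overline Y_P$, and multiply by a special function that is $1$ near $\overline Y_P$ and is supported in that neighborhood.

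\subsection{Tilings.}\label{ss-tiles}
We use the tilings of \cite{S1}, in the form described in \cite[\S4]{GM}. Consider an arithmetic group acting on a symmetric space $D$. There is an invariant, locally finite partition of $D$ into tiles $D^P$, indexed by the rational parabolic subgroups. The central tile is a manifold with corners with compact quotient, and its closed faces $\partial^P$ have the same index set. Each $x\in D^P$ is uniquely of the form
\[x=x_0\cdot\delta(x),\qquad x_0\in\partial^P,\quad\delta(x)\in\fa_P^+ .\]
The \emph{depth} $\delta(x)$ is continuous on $D$.

The union $U(P)$ of the tiles $D^R$ with $\mathbf R\subset\mathbf P$ is open, and $\delta$ is $N$-invariant on it. The functions $\alpha(\delta(x))$, $\alpha\in\Delta_P$, identify $U(P)$ with $N\times D_P\times\fa_P^+$. The set $U(P)$ extends to an open neighborhood of the closed boundary component of $\mathbf P$. These neighborhoods are disjoint for distinct $\mathbf P$ of the same type. They can be made arbitrarily small by the choice of tiling, and we then call the tiling \emph{thin}.

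\subsection{Finite covers.}\label{ss-covers}
Let $\Gamma^*\subset\Gamma$ be normal of finite index, and keep the sets $B_1,B_2$. The left side of Theorem \ref{thm-main} is multiplied by $[\Gamma:\Gamma^*]$. So is the right side. To see this, put $a=[\Gamma_N:\Gamma_N^*]$ and $a_i=[\Gamma_N\cap\Gamma_{b_i}:\Gamma_N^*\cap\Gamma_{b_i}]$. Each $\bar b_i$ splits into $a/a_i$ classes, and $r(\bb)$ is multiplied by $a_1a_2/a$. Counting $\Gamma_L^*$-orbits with their Euler characteristics gives a factor $[\Gamma_L:\Gamma_L^*]$. The class of $\mathbf P$ splits into $[\Gamma:\Gamma^*]/[\Gamma_P:\Gamma_P^*]$ classes. The product of these factors is $[\Gamma:\Gamma^*]$.

Hence the theorem extends to every arithmetic group $\Gamma$. One defines $Z_1\cdot Z_2$ by passing to a suitable $\Gamma^*$ and dividing by the index, and one reads (\ref{eq-chi}) with the rational Euler characteristic of the group $\Gamma_\bb$.

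The $\Gamma^*$-orbits in $\Gamma b_1$ contribute equally to each side. So the theorem for $(\Gamma,\Gamma b_1,B_2)$ is equivalent to the theorem for $(\Gamma^*,\Gamma^*b_1,B_2)$. By passing to a common normal subgroup, we see that this holds for any subgroup $\Gamma^*$ of finite index.

\subsection{The split case.}\label{ss-split}
Let $K=k\times k$. Both sides are additive in $B_1$ and $B_2$. After a translation by $\mathbf G(K)$ and an application of \S\ref{ss-covers}, we may assume that $\Gamma=\Gamma_0\times\Gamma_0$, that $Z_1$ is the diagonal, and that $Z_2$ is a Hecke correspondence. The complex (\ref{eq-profile}) is the external product of a weighted complex for $E$ on the second factor with its dual on the first. By the K\"unneth formula and duality, $Z_1\cdot Z_2$ is the Lefschetz number on the cohomology of the former. Since the weights are discrete, every profile of \cite{GM} occurs in this way.

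The sets $F(\bb)$ are the connected components of the fixed point sets in the strata of the correspondence. The number $r(\bb)$ is the degree of the correspondence on the nilmanifold fibers. So Theorem \ref{thm-main} is the formula of \cite{GM}. (That paper allows Euclidean factors in $D$. When there is one, all its terms $\chi_c$ vanish.)

From now on $K$ is a field.

\subsection{Self-dual modules.}
Let $\mathbf M$ be a connected reductive group over $\Q$, and let ${}^0M$ be the intersection of the kernels of the squares of its rational characters. Call an irreducible module \emph{self-dual} if its restriction to the Lie algebra of ${}^0M$ is isomorphic to its conjugate contragredient. In terms of the infinitesimal character $\Lambda$ of that restriction, this says that $-\overline\Lambda$ is Weyl conjugate to $\Lambda$.

We use the following theorem of Saper: \emph{if $V$ is not self-dual, then the upper middle weighted cohomology of any arithmetic quotient for $\mathbf M$, with coefficients in $V$, vanishes.} It combines his vanishing theorem with his computation of the micro-support of weighted cohomology. Both are stated in the introduction of \cite{S2}; see also the introduction of \cite{S3}. The argument for part (ii) below is that of Borel and Casselman \cite{BC}.

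\begin{lem}\label{lem-vanish}
{\rm(i)} If $V$ is not self-dual, every middle complex with coefficients in $V$ has zero hypercohomology.

{\rm(ii)} Suppose that $\mathbf M$ is semisimple and has a compact Cartan subgroup. If $\mathbf P$ is proper, no constituent of the cohomology of $C_P^0$ is self-dual. All middle complexes for $V$ have the same hypercohomology.
\end{lem}

\subsection{Proof}
Relax one strict inequality in a middle complex. By \S\ref{ss-special}, the quotient of the new complex by the old one is a sum of middle complexes on closed strata of maximal parabolic subgroups $\mathbf Q$, with coefficients in $C_Q^0$. The infinitesimal character of a constituent of the cohomology of $C_Q^0$ is a Weyl conjugate of that of $V$, and it vanishes on $\fa_Q$. So if the constituent is self-dual, then $V$ is self-dual. Part (i) now follows from Saper's theorem by induction on the rational rank.

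For (ii), let $\mathfrak t\oplus\mathfrak b$ be a fundamental Cartan subalgebra of the Levi factor of $P$, with split part $\mathfrak b\supset\fa_P\ne0$. Choose positive roots for the Levi factor that are stable under the Cartan involution $\vartheta$. Let $\Lambda$ be the dominant representative of the infinitesimal character of a self-dual constituent. It vanishes on $\fa_P$, and $-\overline\Lambda=\vartheta\Lambda$ is also dominant. Hence $\vartheta\Lambda=\Lambda$, so $\Lambda$ vanishes on $\mathfrak b$. Since $\Lambda$ is regular for $\mathbf M$, there are no real roots, and $\mathfrak t\oplus\mathfrak b$ is fundamental in $\mathbf M$. This forces $\mathfrak b=0$, a contradiction. The last assertion follows from (i) and the description of the quotients above. \qed

\section{Twisting along the Boundary}

\subsection{Angular functions.}\label{ss-theta}
For $\alpha\in\Delta$ let $\partial_\alpha\subset\overline Y$ be the union of the closed strata $\overline Y_Q$ with $\mathbf Q$ of type $\alpha$. Fix a tiling for $\mathbf H$. Let $U_\alpha$ be the neighborhood of $\partial_\alpha$ that is the image of the corresponding sets $U(Q)$. A point $z$ over $U_\alpha$ lies in exactly one of these sets, and we write $\mathbf Q_\alpha(z)$ for its parabolic subgroup. For a given $z$, the groups $\mathbf Q_\alpha(z)$ all contain the parabolic subgroup of the tile of $z$.

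Let $\det_Q$ be the determinant of $\mathbf Q$ on its nilradical, a character over $K$. Its differential defines a linear form $\varpi_\alpha$ on $\fa$, which is a positive rational multiple of $(t_\alpha,\cdot)$. Put $\fa_k=\fa\otimes k_\R$, and extend $\varpi_\alpha$ to a map $\fa_k\to k_\R$. Choose a base point $(x_0,y_0)$ and define
\[\theta_Q(q_1x_0,q_2y_0)=\log|{\det}_{Q'}(q_2)|-\log|{\det}_Q(q_1)|\in k_\R\qquad(q_1\in Q,\ q_2\in Q').\]
An element of $\Gamma_Q$ changes $\theta_Q$ by an element of
\[\mathcal L=\{\log|\epsilon'/\epsilon|\ :\ \epsilon\in\mathcal O_K^\times\},\]
which is a lattice in $k_\R$ by Dirichlet's theorem. For $\mathbf R\subset\mathbf Q$, the function $\theta_Q$ is invariant under $\widetilde N_R$ and $\widetilde\fa_R$. Choosing one $\mathbf Q$ in each $\Gamma$-conjugacy class, we obtain a continuous map
\[\theta_\alpha:U_\alpha\to k_\R/\mathcal L .\]

\begin{lem}\label{lem-rational}
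The map $Z_i\to Y$ extends continuously to the reductive Borel--Serre compactifications, and it takes the stratum of a $b$-rational $\mathbf P$ into $Y_P$. Suppose the tiling is thin enough. If $b\in B_i$ and $z\in D_b$ lies over $U_\alpha$, then $\mathbf Q_\alpha(z)$ is $b$-rational. The map $\theta_\alpha$ takes finitely many values on $\overline Z_i\cap U_\alpha$.
\end{lem}

\subsection{Proof}
Use horospherical coordinates based at a point of $D_b$. The inclusion $D_b\subset D\times D$ takes $N$ into $\widetilde N$, and it takes $\fa_P$ into $\widetilde\fa_P$ so that simple roots restrict to simple roots. This gives the extension.

Suppose the second assertion fails. Then there is a sequence of counterexamples $z_j\in D_b$, with $b$ fixed, whose images approach $\partial_\alpha$. After translating by $\Gamma_b$ and passing to a subsequence, $z_j$ converges to a point of the boundary component of a $b$-rational $\mathbf P$. Necessarily $\alpha\in\Delta_P$. For large $j$, the group $\mathbf Q_\alpha(z_j)$ is the subgroup of type $\alpha$ containing $\mathbf P$. This subgroup is $b$-rational, a contradiction.

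Finally, if $\mathbf Q$ is $b$-rational then $\theta_Q$ is constant on $D_b$, and there are finitely many $\Gamma_b$-conjugacy classes of such $\mathbf Q$. \qed

\medskip
We fix such a tiling, and we write $\theta_\alpha(Z_i)$ for the finite set of values.

\subsection{Flows and units.}\label{ss-flows}
For $s\in k_\R$ let $g_\alpha^s$ be the geodesic action
\[g_\alpha^s(x,y)=\bigl(x\cdot(-\tfrac s2t_\alpha),\ y\cdot(\tfrac s2t_\alpha)\bigr)\]
with respect to $\mathbf Q_\alpha(x,y)$. These actions commute. Near $\partial_\alpha$, the action $g_\beta^s$ adds $\varpi_\alpha(t_\beta)s$ to $\theta_\alpha$.

Let $\alpha$ be inert, and let the type of $\mathbf P$ contain $\alpha$. The elements $(-\frac s2t_\alpha,\frac s2t_\alpha)$ are central in the Levi quotient. They act on $C^\bullet(\widetilde\fn,\EE)$ through finitely many real linear forms $\kappa(s)$, which we call the \emph{$\alpha$-exponents}.

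Let $\epsilon$ be a totally positive unit of $K$ with $\epsilon\epsilon'=1$, and put $s=2\log\epsilon\in k_\R$. If $\epsilon$ lies in a suitable subgroup of finite index, then $t_\alpha(\epsilon)$ is defined and belongs to $\Gamma_L$, for all such $\alpha$ and $\mathbf P$. The corresponding $s$ form a lattice $\mathcal L_0\subset k_\R$. The element $t_\alpha(\epsilon)$ acts on $\widetilde D_P$ as $g_\alpha^{-s}$. Boundary values are $\Gamma_L$-equivariant, so on the component with $\alpha$-exponent $\kappa$ we have
\begin{equation}\label{eq-period}
(g_\alpha^s)^*\omega_P=e^{\kappa(s)}\omega_P\qquad(s\in\mathcal L_0).
\end{equation}
Fix $s_0\in\mathcal L_0$ with $\kappa(s_0)\ne0$ for all nonzero exponents $\kappa$.

\subsection{The twist.}\label{ss-twist}
Choose special functions $\chi_\alpha$, supported in $U_\alpha$ and equal to $1$ near $\partial_\alpha$. For $T\in\fa_k$ let $T_I$ be the orthogonal projection of $T$ to $\fa_I\otimes k_\R$. Put
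\[\xi_T=\sum_{I\subset\Delta}\ \prod_{\alpha\in I}\chi_\alpha\prod_{\alpha\notin I}(1-\chi_\alpha)\ T_I .\]
The coordinate $\alpha(\xi_T)$ is supported in $U_\alpha$. So we may define $\phi_T:\overline Y\to\overline Y$ by
\[\phi_T(z)=\prod_\alpha g_\alpha^{\alpha(\xi_T(z))}(z).\]
Near $\partial_\alpha$ only the sets $I$ containing $\alpha$ contribute. Hence, near $\partial_\alpha$,
\begin{equation}\label{eq-twist}
\theta_\alpha\circ\phi_T=\theta_\alpha+\varpi_\alpha(T),\qquad\phi_{T+st_\alpha}=g_\alpha^s\circ\phi_T .
\end{equation}

Near a point of $Y_P$, the map $\phi_T$ fixes the $\widetilde N$-coordinate and covers a map of $\widetilde D_P$. This is because the $\chi_\alpha$ are special. So $\phi_T^*$ preserves special forms, and it acts on $\omega_P$ without changing the weights or the exponents of its values. The same is true of the homotopy operator of the family $\phi_{uT}$, $0\le u\le1$. Therefore $\phi_T^*$ preserves every weighted complex and induces the identity on its cohomology.

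\subsection{Twisted intersection numbers.}\label{ss-J}
Let $\Theta_\alpha\subset k_\R$ be the preimage of $\theta_\alpha(Z_1)-\theta_\alpha(Z_2)$. It is a discrete set. Call $T$ \emph{generic} if $\varpi_\alpha(T)\notin\Theta_\alpha$ for all $\alpha$. The boundary of $\overline Z_2$ maps into $\bigcup\partial_\alpha$. So by (\ref{eq-twist}), for generic $T$ the cycles $Z_1$ and $\phi_T(Z_2)$ meet in a compact subset of $Y$. Let $J(T)$ be their intersection number. It is locally constant on the set of generic $T$.

The same number is obtained from any map $Z_2\to Y$ of the form
\begin{equation}\label{eq-admissible}
(x,bx)\mapsto\bigl(x\cdot(-\xi_1(x)),\ b(x\cdot\xi_2(x))\bigr),
\end{equation}
provided that $\xi_1,\xi_2:Z_2\to\fa_k$ are bounded and continuous, that $\alpha(\xi_i)$ is supported over $U_\alpha$, and that $\varpi_\alpha(\xi_1+\xi_2)=\varpi_\alpha(T)$ near $\partial_\alpha$. Indeed, these conditions are convex. During a linear homotopy, points close to $\partial_\alpha$ stay close to it, and $\theta_\alpha$ keeps them away from $Z_1$.

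\section{The Class of a Graph Cycle}\label{sec-class}

\subsection{Integration over a cycle.}\label{ss-stokes}
Let $\W$ be the weighted complex (\ref{eq-profile}). Let $\W^\sharp$ be the larger complex in which weight $0$ is also allowed at inert roots, and let $\W^\vee$ be its dual. We use the same letters for the complexes of global sections.

Restrict a special form to $Z_i$ and pair it with the flat section. The result is a special scalar form, and it has compact support if it has top degree. Apply Stokes' theorem on the Borel--Serre compactification of $Z_i$. The boundary terms are integrals over faces of type $\alpha\in\Delta$. They involve only the top exterior power of $\fn^*$, on which $t_\alpha$ acts by $-2\rho(t_\alpha)=-\rho_{\mathbf H}(t_\alpha)$. So only the component of total weight $0$ on $\alpha$ contributes.

In $\W$ and in $\W^\vee$ all these total weights are positive. Hence integration over $Z_2$ vanishes on exact forms in $\W$, and integration over $Z_1$ vanishes on exact forms in $\W^\vee$. By duality, $Z_1$ defines a class
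\[z_1\in H^n(\W^\sharp).\]
More precisely, let $C\subset\overline Y$ be the image of $\overline Z_1$. Integration over $Z_1$ is an element of $H^n(C,\W^\vee)^*=H^n_C(\overline Y,\W^\sharp)$, and its restriction to $Y$ is the Thom class of $Z_1$. Since the sheaves are fine, $z_1$ is represented by a closed form $\omega\in\W^\sharp$ that is supported in any prescribed neighborhood of $C$ and represents the Thom class there.

\subsection{An intermediate complex.}
Put
\[S_\alpha=\{y\in\partial_\alpha\mid\theta_\alpha(y)\in\theta_\alpha(Z_2)\}.\]
Let $\mathcal A$ consist of the forms $\omega\in\W^\sharp$ with the following property. For every inert $\alpha$ and every $\mathbf Q$ of type $\alpha$, the weight $0$ component of $\omega_Q$ has $\alpha$-exponent $0$ and vanishes near $S_\alpha$. Then $\W\subset\mathcal A\subset\W^\sharp$. Since $\overline Z_2\cap\partial_\alpha\subset S_\alpha$, \S\ref{ss-stokes} shows that integration over $Z_2$ vanishes on exact forms in $\mathcal A$.

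\begin{prop}\label{prop-qis}
In cases {\rm(a)} and {\rm(b)}, the inclusions $\W\subset\mathcal A$ and $\W\subset\W^\sharp$ are quasi-isomorphisms.
\end{prop}

\subsection{Proof}
Suppose that the type of $\mathbf P$ is a set $I$ of inert roots. Write $\omega_P^0$ for the component of $\omega_P$ in $C_P^0$. Filter $\W^\sharp$ and $\mathcal A$ by the condition that $\omega^0_P=0$ whenever $|I|>q$. The step $q=0$ is $\W$.

For $q>0$, the maps $\omega\mapsto\omega_P^0$ identify the graded piece of $\W^\sharp$ with a sum of complexes, one for each stratum $Y_P$ with $|I|=q$. The summand consists of the special forms on $Y_P$ with values in $C_P^0$ that satisfy (\ref{eq-profile}) at the roots outside $I$. Surjectivity follows from the extension procedure of \S\ref{ss-special}.

Decompose this summand according to the $\alpha$-exponents, $\alpha\in I$. Suppose one of them, $\kappa$, is nonzero. By (\ref{eq-period}), $g_\alpha^{s_0}$ acts on that component by the scalar $e^{\kappa(s_0)}\ne1$. It is also homotopic to the identity through the flow. So the component is acyclic.

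Let $\mathcal F$ be the complex of fine sheaves on $\overline Y_P$ given by the remaining component, in which all exponents are $0$. Consider
\[\theta=(\theta_\alpha)_{\alpha\in I}:\overline Y_P\to(k_\R/\mathcal L)^I .\]
Let $O$ be the open set where no coordinate lies in the corresponding $\theta_\alpha(Z_2)$. The summand of the graded piece of $\mathcal A$ consists of the sections of $\mathcal F$ with compact support in $\theta^{-1}(O)$. Surjectivity holds as before, because each $\theta_\alpha$ factors through the projection to $\overline Y_P$. So both assertions will follow from
\begin{equation}\label{eq-fiber}
R\theta_*\mathcal F=0 .
\end{equation}

\emph{Case {\rm(a)}.} Exponent $0$ implies that $t_\alpha$ has the same eigenvalue in the two factors of $G\times G$. If the weight is also $0$, then both eigenvalues are $-\rho(t_\alpha)$. By Kostant's theorem and non-resonance, this part of the Koszul complex has no cohomology. So $\mathcal F$ itself is acyclic.

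\emph{Case {\rm(b)}.} Here $\mathcal F$ is a middle complex for the Levi quotient. By Lemma \ref{lem-vanish}, applied to $\mathbf H$ and then to the Levi quotient, it has no hypercohomology. The same holds after $\Gamma_L$ is replaced by any subgroup of finite index.

The flows $g_\alpha$ give an action of $k_\R^I$ on $\overline Y_P$ and on $\mathcal F$. By (\ref{eq-period}) the action factors through the torus $\mathbb T=(k_\R/\mathcal L_0)^I$. The matrix $(\varpi_\alpha(t_\beta))_{\alpha,\beta\in I}$ is invertible, so $\theta$ is equivariant for an isogeny $\mathbb T\to(k_\R/\mathcal L)^I$. Thus $\theta$ is a stratified fiber bundle. The sheaves $R^j\theta_*\mathcal F$ are local systems, and their parallel transport is induced by the flows. They become constant on $\mathbb T$.

The pullback of $\overline Y_P$ to $\mathbb T$ is a finite union of compactifications attached to subgroups of finite index in $\Gamma_L$. So $\mathcal F$ has no hypercohomology on it. If some $R^j\theta_*\mathcal F$ were nonzero, the lowest one would give a nonzero term $H^0(\mathbb T,R^j\theta_*\mathcal F)$ that survives in the Leray spectral sequence. This proves (\ref{eq-fiber}). \qed

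\subsection{The intersection number.}\label{ss-class}
By Proposition \ref{prop-qis}, $z_1$ comes from a unique class in $H^n(\W)=W^\nu H^n(\overline Y,\EE)$. This is the class of $Z_1$, and $Z_1\cdot Z_2$ is its integral over $Z_2$.

In the group ring of $\fa_k$ put
\[\sum_jp_j[u_j]=\prod_{\alpha\text{ inert}}\ \prod_{\kappa\ne0}\frac{[s_0t_\alpha]-e^{\kappa(s_0)}}{1-e^{\kappa(s_0)}},\]
where $\kappa$ runs over the nonzero $\alpha$-exponents. Then $\sum_jp_j=1$.

\begin{prop}\label{prop-finite}
In cases {\rm(a)} and {\rm(b)}, if all the points $T+u_j$ are generic, then
\[Z_1\cdot Z_2=\sum_jp_j\,J(T+u_j).\]
\end{prop}

\subsection{Proof}
By (\ref{eq-twist}), the compact sets $\phi_{T+u_j}(S_\alpha)$, $\alpha\in\Delta$, are disjoint from $C$. Choose the form $\omega$ of \S\ref{ss-stokes} with support disjoint from them. Then $\omega_j=\phi_{T+u_j}^*\omega$ vanishes near every $S_\alpha$, and $\int_{Z_2}\omega_j=J(T+u_j)$.

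Put $\omega^\natural=\sum_jp_j\omega_j$. It represents $z_1$, by \S\ref{ss-twist}. Let $\mathbf Q$ have inert type $\alpha$. By (\ref{eq-twist}), $\omega_Q^\natural$ is a combination of twists of
\[\prod_{\kappa\ne0}\bigl((g_\alpha^{s_0})^*-e^{\kappa(s_0)}\bigr)\omega_Q .\]
By (\ref{eq-period}) this form has $\alpha$-exponent $0$. Hence $\omega^\natural\in\mathcal A$.

By Proposition \ref{prop-qis}, $\omega^\natural$ is cohomologous in $\mathcal A$ to a form in $\W$. That form represents the class of $Z_1$, and it has the same integral over $Z_2$ as $\omega^\natural$. \qed

\section{Counting the Intersection Points}

\subsection{}
In this section $T\in\fa^+$. Write $h\le T$ if $\varpi_\alpha(h)\le\varpi_\alpha(T)$ for all $\alpha\in\Delta$. Let $q$ be the nearest point projection of $\fa$ onto the convex set $\{h\le T\}$. Square brackets denote the indicator function of a condition.

\begin{lem}\label{lem-convex}
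{\rm(i)} If $\alpha(h)\le\alpha(T)$ for every $\alpha$ with $\varpi_\alpha(h)>\varpi_\alpha(T)$, then $h\le T$. Consequently, for $h\in\fa_I$,
\begin{equation}\label{eq-Arthur}
\prod_{\alpha\in I}\bigl([\alpha(h)>0]-[\varpi_\alpha(h-T)>0]\bigr)=[h\in\fa_I^+,\ h\le T].
\end{equation}

{\rm(ii)} If $h\in\fa_I^+$, then $q(h)\in\fa_I^+$ and $|q(h)|\le|T|$. Moreover $\varpi_\alpha(q(h))=\varpi_\alpha(T)$ as soon as $\alpha(h)$ exceeds a constant that depends only on $T$.
\end{lem}

\subsection{Proof}
Let $\alpha^*\in\fa$ be the vector that represents the linear form $\alpha$. These vectors are averages of simple roots over orbits, so they are pairwise obtuse.

For (i), write $h-T=\sum m_\alpha\alpha^*$. The coefficient $m_\alpha$ has the sign of $\varpi_\alpha(h-T)$. Let $x$ be the sum of the terms with $m_\alpha>0$. Then
\[(x,x)\le(x,h-T)=\sum_{m_\alpha>0}m_\alpha\,\alpha(h-T)\le0,\]
so $x=0$. If the product in (\ref{eq-Arthur}) is nonzero, then the hypothesis of (i) holds. So $h\le T$, and the identity follows.

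For (ii), write $q(h)=h-\sum c_\alpha t_\alpha=T-\sum m_\alpha\alpha^*$, where $c_\alpha,m_\alpha\ge0$ and $c_\alpha m_\alpha=0$. If $c_\alpha=0$ then $\alpha(q(h))=\alpha(h)$. If $c_\alpha>0$ then $m_\alpha=0$, so $\alpha(h)>\alpha(q(h))\ge\alpha(T)>0$. Hence $q(h)\in\fa_I^+$. It follows that $(q(h),T-q(h))\ge0$, and so $|q(h)|\le|T|$. If $\alpha(h)$ is large, then $c_\alpha>0$ and $m_\alpha=0$. \qed

\begin{prop}\label{prop-count}
For generic $T\in\fa^+$, and with no hypothesis on $\mathbf G$ or $E$,
\[J(T)=\sum_{\{\mathbf P\}}(-1)^{|\Delta_P|}\sum_{\substack{\bb\in\Sigma_P\\ h_e\in\fa_P^+,\ h_e\le T}}r(\bb)\,\chi_c(F(\bb))\sum_{w\in W_P^1}(-1)^{\ell(w)}\Tr(e^{-1};V_w).\]
The index sets are finite.
\end{prop}

\subsection{Proof}
Choose a tiling on each component of $Z_2$. If these tilings are thin enough, the following holds.

\smallskip
\noindent$(*)$ \emph{Let $x$ lie in the closure of the tile $D^R$ for $b_2\in B_2$. Let $h\in\fa_R$ with $|h|\le|T|$. If $b_1x=b_2(x\cdot h)$ for some $b_1\in B_1$, then $\mathbf R$ is $b_1$-rational.}

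\smallskip
\noindent Indeed, the geodesic action is continuous at the boundary. So for each $\alpha\in\Delta_R$ the point $z=(x,b_2(x\cdot h))$ lies over $U_\alpha$, with $\mathbf Q_\alpha(z)\supset\mathbf R$. Now apply Lemma \ref{lem-rational} to $b_1$.

By Lemma \ref{lem-convex}(ii), we may compute $J(T)$ from (\ref{eq-admissible}) with $\xi_1=0$ and $\xi_2=q\circ\delta$. The intersection is then the compact set of $\Gamma$-orbits of triples $(b_1,b_2,x)$ such that
\[\gamma\bigl(x\cdot q(\delta(x))\bigr)=x,\qquad\gamma=b_1^{-1}b_2 .\]

\subsubsection*{Step 1: the pieces.}
Let $x\in D^P$ be a solution. By $(*)$, $\mathbf P$ is rational for both $b_1$ and $b_2$, so $\gamma\in P$. Projecting to $D_P\times\fa_P$ shows that $D_P^e\ne\emptyset$ and $h_e=q(\delta(x))$. Thus $h_e\in\fa_P^+$ and $h_e\le T$.

For any pair $\bb\in\Sigma_P$ and any $\alpha\in\Delta_P$, the number $\varpi_\alpha(h_e)$ is the difference of the values of $\theta_Q$ on $D_{b_1}$ and $D_{b_2}$. So it lies in $\Theta_\alpha$ and differs from $\varpi_\alpha(T)$. If $h_e\in\fa_P^+$ and $h_e\le T$, then Lemma \ref{lem-convex}(i) gives $h_e\le(1-\eta)T$ for some $\eta>0$. So $h_e$ is an interior point of $\{h\le T\}$, and $q(\delta(x))=h_e$ is equivalent to $\delta(x)=h_e$.

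For fixed $(\mathbf P,b_1,b_2)$, the solutions in $D^P$ therefore form a closed set. The tiling is locally finite. So these sets decompose the intersection into finitely many open and closed pieces, indexed by $\Gamma$-orbits of triples $(\mathbf P,b_1,b_2)$.

\subsubsection*{Step 2: the index of a piece.}
Fix any triple with $D_P^e\ne\emptyset$, $h=h_e\in\fa_P^+$ and $h\le T$. Its stabilizer is $\Gamma_{12}=\Gamma_P\cap\Gamma_{b_1}\cap\Gamma_{b_2}$, which commutes with $\gamma$.

The element $e$ is elliptic modulo the split component, so all eigenvalues of $\Ad(e)$ on $\fn$ have modulus less than $1$. Hence $\gamma$ lies in a Levi factor of $P$, and that factor contains $\Gamma_{12}$. In the resulting coordinates $D=N\times(N\bs D)$, the map whose fixed points we count is given near the piece by
\[(u,y)\mapsto\bigl(\gamma u\gamma^{-1},\ e(y\cdot\delta(y))\bigr).\]
It contracts $N$. So we may discard $N$, and compute the index on $\Gamma_{12}\bs(N\bs D)$.

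Let $e_0$ be the map that acts as $e$ on $D_P$ and trivially on $\fa_P$. Let $\mathcal M$ be its fixed point set in the open set $N\bs U(P)$. By \S\ref{ss-tiles}, $\mathcal M\cong D_P^e\times\fa_P^+$. The piece is the quotient by $\Gamma_{12}$ of
\[\mathcal K=\{y\in\mathcal M\mid\delta(y)=h\}.\]
Put $\psi_s(y)=y\cdot s(\delta(y)-h)$. The map to be studied is $e_0\psi_1$.

Suppose that the closure of a tile $D^R$ meets $\mathcal M$. By $(*)$ we have $\gamma\in R$. So $e_0$ commutes with the geodesic action of $\fa_R$. It also preserves the $\fa_R$-coordinate, since it has a fixed point. This has two consequences.

First, for $-1\le s\le0$ the maps $\psi_s$ preserve $\mathcal M$, and they deform it onto $\mathcal K$. In particular the piece is not empty, and it has Euler characteristic $\chi(\Gamma_{12})$. The index of $\psi_s|\mathcal M$ along the piece, for $-1\le s<0$, equals that of the retraction $\psi_{-1}$, which is $\chi(\Gamma_{12})$. For small $s$, the displacement of $\psi_s$ is to first order $s$ times a continuous vector field that vanishes on $\mathcal M$ only along $\mathcal K$. Hence for small $s>0$ the index of $\psi_s|\mathcal M$ is $(-1)^{\dim\mathcal M}\chi(\Gamma_{12})$.

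Second, near $\mathcal K$ the map $e_0\psi_s$ changes the $\fa_R$-coordinate by $s(\delta(y)-h)$. So its fixed point set there is $\mathcal K$ for all $0<s\le1$, and we may take $s$ small. Choose a compact neighborhood of the piece in $\Gamma_{12}\bs\mathcal M$, and a thin normal disk bundle over it. Over the boundary of the neighborhood, the tangential displacement is nonzero and close to that of $\psi_s|\mathcal M$. On the sphere bundle, for small $s$, the normal displacement is dominated by that of $e_0$. The normal action of $e_0$ is orthogonal and has no eigenvalue $1$, so $\det(1-e_0)>0$. Thus the normal directions do not change the index. The index of the piece is therefore
\[(-1)^{|\Delta_P|+\dim D_P^e}\chi(\Gamma_{12}).\]

\subsubsection*{Step 3: the multiplicity.}
The triples lying over a given $\bb\in\Sigma_P$ correspond to the orbits of $\Gamma_\bb$ on the set $\Omega=\Gamma_N\bs(\bar b_1\times\bar b_2)$. The stabilizers are the groups $\Gamma_{12}$. By (\ref{eq-chi}), the indices add up to $(-1)^{|\Delta_P|}|\Omega|\,\chi_c(F(\bb))$.

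Let $N_i\subset\widetilde N$ be the graph of conjugation by $b_i$. Since $1-\Ad(e)$ is invertible on $\fn$, multiplication $N_1\times N_2\to\widetilde N$ is a diffeomorphism. So $\Omega$ is the set of intersection points of the two compact nilmanifolds defined by $N_1$ and $N_2$ in $\Gamma_N\bs\widetilde N$. All these points are transverse and have the same sign.

By Nomizu's theorem, the first nilmanifold is Poincar\'e dual to an invariant form. That form is the pullback of the volume form of $\fn$ under $(v,v')\mapsto v-\Ad(b_1)^{-1}v'$, multiplied by the ratio of the volume of this nilmanifold to that of $\Gamma_N\bs\widetilde N$. Integrating it over the second nilmanifold gives
\[|\Omega|=r(\bb)\det(1-\Ad(e);\fn).\]
Each piece is weighted by $\Tr(\gamma^{-1};E)$. Finally,
\[\Tr(\gamma^{-1};E)\det(1-\Ad(e);\fn)=\sum_i(-1)^i\Tr(e^{-1};H^i(\fn,E)),\]
and Kostant's theorem gives the stated formula. \qed

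\section{Proof of Theorem \ref{thm-main}}

\subsection{Terms that vanish.}
Suppose that $\Delta_P$ contains a split orbit $\alpha$. For a unit $\epsilon$ of $K$ of infinite order, consider $t_{\alpha^+}(\epsilon)t_{\alpha^-}(\epsilon')$. If instead $k\ne\Q$ and $\alpha\in\Delta_P$ is arbitrary, consider $t_\alpha(\epsilon)$, for a unit $\epsilon$ of $k$ of infinite order. In either case we replace $\epsilon$ by a power so that the element is defined. It is central in the Levi quotient and is fixed by both involutions $\sigma_{b_i}$. So a power of it lies in the center of $\Gamma_\bb$. A finite aspherical complex whose fundamental group has nontrivial center has Euler characteristic zero \cite{Go}. Thus $\chi_c(F(\bb))=0$.

If $k\ne\Q$, then $\dim k_\R\ge2$, and the set of generic $T\in\fa_k$ is connected. So $J$ is constant. By Proposition \ref{prop-finite} its value is $Z_1\cdot Z_2$. By Proposition \ref{prop-count} its value is the term $\mathbf P=\mathbf G$. This proves the theorem when $k\ne\Q$.

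From now on $k=\Q$ and $\mathcal L_0=s\Z$ with $s>0$. We need only consider those $\mathbf P$ for which $I=\Delta_P$ consists of inert roots.

\subsection{Orbits of units.}\label{ss-orbits}
Let $s=2\log\epsilon$. For $\alpha\in I$, the central element $u=t_\alpha(\epsilon)$ acts on $\Sigma_P$ by $(\bar b_1,\bar b_2)\mapsto(\bar b_1,u\bar b_2)$. Since $\sigma_{b_i}(u)=u^{-1}$, this replaces $e$ by $eu^{-2}$, and $h_e$ by $h_e+st_\alpha$. It does not change $F(\bb)$. It multiplies $r(\bb)$ by $e^{s\rho(t_\alpha)}$, because it conjugates the lattice $\Gamma_N\cap\Gamma_{b_2}$ by $u$.

We obtain a free action of the lattice $\Lambda_I=\sum_{\alpha\in I}s\Z\,t_\alpha$ on $\Sigma_P$. Every orbit has a member with $0<\alpha(h_e)\le s$ for all $\alpha\in I$. So there are finitely many orbits, by Proposition \ref{prop-count}. This proves the finiteness assertion of the theorem.

Fix an orbit and an element $w\in W_P^1$, and put $\mu=w(\lambda+\rho)|_{\fa_I}$. Then $h=h_e$ runs over a coset $\Xi$ of $\Lambda_I$, and
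\[(-1)^{|I|+\ell(w)}\,r(\bb)\,\chi_c(F(\bb))\Tr(e^{-1};V_w)=a\,e^{\mu(h)}\]
for some constant $a$. Put
\[\varphi_\alpha(h)=\begin{cases}[\alpha(h)>0]&\text{if }\mu(t_\alpha)\le0,\\ -[\alpha(h)\le0]&\text{if }\mu(t_\alpha)>0.\end{cases}\]
The contributions of this orbit and this $w$ to $J(T)$ and to the truncated series of the theorem are $aA(T)$ and $aS(c)$, where
\[A(T)=\sum_{\substack{h\in\Xi\cap\fa_I^+\\ h\le T}}e^{\mu(h)},\qquad S(c)=\sum_{\substack{h\in\Xi\\ \|h\|\le c}}e^{\mu(h)}\prod_{\alpha\in I}\varphi_\alpha(h).\]

Let $I_0=\{\alpha\in I\mid\mu(t_\alpha)=0\}$. In case (a) this set is empty, and the series $S(\infty)$ converges absolutely. In general put
\[B(T)=\sum_{h\in\Xi}e^{\mu(h)}\prod_{\alpha\in I-I_0}\varphi_\alpha(h)\prod_{\beta\in I_0}\bigl([\beta(h)>0]-[\varpi_\beta(h-T)>0]\bigr).\]
Let $\Lambda$ be the lattice of those $u\in\Lambda_\Delta$ whose orthogonal projection $u_J$ lies in $\Lambda_J$ for every $J\subset\Delta$. It has finite index in $\Lambda_\Delta$.

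\begin{lem}\label{lem-sum}
{\rm(i)} The series $B(T)$ converges absolutely, and $B(cT_0)-S(c)\to0$ as $c\to\infty$.

{\rm(ii)} Fix $T\in\fa^+$, and let $u$ run over the dominant elements of $\Lambda$. Then $B(T+u)$ is a polynomial in $u$. The difference $A(T+u)-B(T+u)$ is a finite sum of polynomials multiplied by nonconstant real exponentials.
\end{lem}

\subsection{Proof}
Write $h=h_0+h_1$ with $h_0\in\fa_{I_0}$ and $h_1\in\fa_{I-I_0}$. Suppose the term of $B(T)$ at $h$ is nonzero. Then $\mu(h)\le-\eta_1|h_1|$, for a fixed $\eta_1>0$. Also $\beta(h)(t_\beta,h-T)\le0$ for each $\beta\in I_0$. Summing over $\beta$ gives $(h_0,h-T)\le0$, so $|h_0|\le|T|+|h_1|$. Hence the series converges absolutely, and it still does so when $\mu$ is slightly perturbed.

Take $T=cT_0$. Choose $\eta>0$ so that, whenever $|h_1|\le\eta c$, we have $T-h_1\in\fa^+$ and $\varpi_\alpha(h_1)\ge-\varpi_\alpha(T)$ for all $\alpha$. For such $h$, apply (\ref{eq-Arthur}) to $I_0$, $h_0$ and $T-h_1$. It shows that the product over $I_0$ equals $1$ if $h_0\in\fa_{I_0}^+$ and $\|h\|\le c$, and that it equals $0$ otherwise. So the terms of $B(T)$ and $S(c)$ agree when $|h_1|\le\eta c$. The remaining terms of either sum are bounded in total by a polynomial in $c$ times $e^{-\eta_1\eta c}$. This proves (i).

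For (ii) we use the theorem of Lawrence and Khovanskii--Pukhlikov \cite[Thm.~3.1]{BP}. There is a linear map from the span of the indicator functions of rational polyhedra to meromorphic functions of $\zeta\in\fa_I^*\otimes\C$, with two properties. It is given by $f\mapsto\sum_{h\in\Xi}f(h)e^{\zeta(h)}$ wherever this series converges absolutely and locally uniformly. It vanishes on polyhedra that contain a line. (Strict inequalities and real constant terms are harmless, since only points of $\Xi$ matter.)

Expand the product (\ref{eq-Arthur}) as $\sum_{J\subset I}(-1)^{|J|}f_{J,T}$, where $f_{J,T}$ is the indicator function of the cone
\[\{h\in\fa_I\mid\alpha(h)>0\text{ for }\alpha\in I-J,\quad\varpi_\beta(h-T)>0\text{ for }\beta\in J\}.\]
Let $m_J(T,\zeta)$ be the meromorphic function attached to $f_{J,T}$. Replacing $T$ by $T+u$ translates the cone by $u_J$. Hence
\[m_J(T+u,\zeta)=e^{\zeta(u_J)}m_J(T,\zeta).\]
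Put $\zeta=\mu+z\zeta_0$ with $\zeta_0$ general, and take the coefficient of $z^0$ in the Laurent expansion. We obtain
\[A(T+u)=\sum_{J\subset I}e^{\mu(u_J)}R_J(u),\]
where the $R_J$ are polynomials. The exponential $e^{\mu(u_J)}$ is constant exactly when $J\subset I_0$.

The terms with $J\subset I_0$ come from the function
\[\prod_{\alpha\in I-I_0}[\alpha(h)>0]\prod_{\beta\in I_0}\bigl([\beta(h)>0]-[\varpi_\beta(h-T-u)>0]\bigr).\]
Each $\varphi_\alpha$ is either $[\alpha(h)>0]$ or $[\alpha(h)>0]-1$. So inserting the $\varphi_\alpha$ changes this function by a combination of polyhedra defined by fewer than $|I|$ inequalities. These contain lines, so the meromorphic function does not change. The new series converges for $\zeta$ near $\mu$, and its value at $\mu$ is $B(T+u)$. Thus $B(T+u)=\sum_{J\subset I_0}R_J(u)$. \qed

\subsection{Conclusion.}
Let $\mathcal B(T)$ be the sum of the finitely many quantities $aB(T)$, over all $\mathbf P$, all orbits and all $w$. Choose $s_0>0$ in \S\ref{ss-flows} so that $s_0t_\alpha\in\Lambda$ for all $\alpha$. Then every $u_j$ is a dominant element of $\Lambda$.

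Let $T\in\fa^+$ be such that $T+\Lambda$ consists of generic points. Proposition \ref{prop-finite} gives
\[\sum_jp_jJ(T+u+u_j)=Z_1\cdot Z_2\]
for all dominant $u\in\Lambda$. Expand the left side by Proposition \ref{prop-count} and Lemma \ref{lem-sum}(ii). Distinct real exponentials are linearly independent over the polynomials. Hence
\[\sum_jp_j\mathcal B(T+u+u_j)=Z_1\cdot Z_2 .\]
Since $\sum p_j=1$, the operator $f\mapsto\sum p_jf(\,\cdot+u_j)$ is unipotent on polynomials and fixes the constants. Therefore $\mathcal B(T)=Z_1\cdot Z_2$.

This applies to $T=cT_0$ for all but countably many $c>0$. By Lemma \ref{lem-sum}(i), the truncated series tends to $Z_1\cdot Z_2$ along these values of $c$. It is a right continuous step function of $c$, so the limit holds without restriction. \qed

\section{Examples and Special Cases}

\subsection{A finite formula.}
Let $k=\Q$, let $K$ be a field, and let $E$ be non-resonant. Let $\epsilon>1$ be the unit of \S\ref{ss-orbits}. Summing the geometric series gives
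\[Z_1\cdot Z_2=\sum_{\{\mathbf P\}}\sum_{\bb}r(\bb)\,\chi_c(F(\bb))\sum_{w\in W_P^1}\frac{(-1)^{\ell(w)}\Tr(e^{-1};V_w)}{\prod_{\alpha\in\Delta_P}\bigl(\epsilon^{2\langle w(\lambda+\rho),t_\alpha\rangle}-1\bigr)}.\]
Here $\Delta_P$ consists of inert roots, and $\bb$ runs over the finitely many elements of $\Sigma_P$ with $0<\alpha(h_e)\le2\log\epsilon$ for all $\alpha\in\Delta_P$. In the resonant equal rank case, Propositions \ref{prop-finite} and \ref{prop-count} together give a finite formula.

\subsection{Hilbert modular surfaces.}
Let $K=\Q(\sqrt p)$, where $p\equiv1\bmod4$ is prime. Take $\mathbf G=PGL_2$ and $E=\C$, and let $\Gamma$ be the image of $SL_2(\mathcal O_K)$. The curve $T_m$ of \cite{HZ} is the graph cycle of the matrices
\[b=\begin{pmatrix}x'&-c\sqrt p\\ a\sqrt p&x\end{pmatrix},\qquad a,c\in\Z,\quad x\in\mathcal O_K,\quad xx'+acp=m .\]
Take $Z_1=T_1$ and $Z_2=T_m$. The term $\mathbf P=\mathbf G$ is the intersection number in the open surface, which is evaluated in \cite{HZ} as a sum of Hurwitz class numbers.

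The curve $T_1$ meets only the cusp $\infty$. There $\Gamma_L$ acts simply transitively on $\overline B_{1,P}$, so we may take $b_1=1$. An element of $\overline B_{2,P}$ is given by a totally positive $x$ of norm $m$ and a residue class $c$ modulo $g$, where $g$ is the largest integer dividing $x$. The three volumes in $r(\bb)$ are $1$, $x/g$ and $\sqrt p$. So the sum of $r(\bb)$ over $c$ is $x/\sqrt p$.

The element $e$ acts on $\fn$ by $x'/x$. If $x\le x'$, only $w=1$ contributes, and it gives $x/\sqrt p$. If $x>x'$, only $w\ne1$ contributes, and it gives $(x'/x)\cdot x/\sqrt p$. The boundary term is therefore
\[\frac1{\sqrt p}\sum_{\substack{x\gg0\\ xx'=m}}\min(x,x'),\]
in agreement with \cite{HZ}.

\subsection{A divergent case.}\label{ss-diverge}
Let $k=\Q$, $K=\Q(\sqrt5)$, $\mathbf G=\Res_{\Q(i)/\Q}SL_2$ and $E=\C$. Let $\mathcal O$ be the ring of integers of $K(i)$, and let $\Gamma=SL_2(\mathcal O)$. Take both $B_1$ and $B_2$ to be the orbit of $1$. Neither (a) nor (b) holds.

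For a proper parabolic subgroup, $D_P$ is a point, and we may assume that $b_1=1$ and $b_2=\gamma'\gamma^{-1}$. Then $\mathbf P$ fixes the line through a primitive vector $v\in\Z[i]^2$. Since $\mathbf P$ is $b_2$-rational, $\gamma^{-1}v=uv_0$ for a primitive $v_0\in\Z[i]^2$ and a unit $u\in\mathcal O^\times$. So $e$ acts on $\fn=\C$ by $z=(u/u')^2$. The group $\mathcal O^\times$ is generated by $i$ and $(1+\sqrt5)/2$, so $z$ is real and positive.

The two elements $w$ of length one have $\mu=0$. Together they contribute the positive number $2z\,r(\bb)\chi_c(F(\bb))$ for each $\bb$ with $z<1$. By \S\ref{ss-orbits} these contributions are constant along orbits of units, while the other terms converge. So the truncated series tends to $+\infty$. Thus the hypothesis of Theorem \ref{thm-main} cannot be omitted.

\end{document}
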